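# Recovering a Fano threefold of genus 6 from its conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth intersection of $G(2,5)\subset \mathbb P^9$ with a $\mathbb P^7$ and a quadric, and let $F(X)$ be its surface of conics. Under one of the three conditions that Logachev imposes on $X$, we give short proofs of his theorems:

1. $F(X)$ is smooth and irreducible, of irregularity 10, and satisfies the tangent bundle theorem.
2. The Abel–Jacobi map $\operatorname{Alb}F(X)\to J^3(X)$ is an isogeny.
3. $F(X)$ determines $X$.

The tangent bundle theorem is reduced to an identity for bivectors. The key step of the reconstruction is Bézout's theorem together with the inequality $168>3\cdot 42$.

**Contents**

0. Introduction
1. Earlier proofs and standard tools: a brief survey
2. A fourfold of degree 42
3. Fano surface as a double covering
4. Tangent bundle theorem
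5. The Abel–Jacobi isogeny
6. Recovering $X$ from its Fano surface

## 0. Introduction

We work over $\mathbb C$. A subscript on a vector space is its dimension. Let $G=G(2,V_5)$, let $V_8\subset\Lambda^2V_5$, and let $q$ be a symmetric bilinear form on $V_8$. Put
$$G_4=G\cap \mathbb P(V_8),\qquad X=G_4\cap\{q=0\},$$
and assume that the scheme $X$ is a smooth threefold. Its Fano surface $F=F(X)$ is the Hilbert scheme of conics on $X$.

Fix a volume form on $V_5$. The Plücker quadrics are $P_u(w,w')=\operatorname{vol}(u\wedge w\wedge w')$, for $u\in V_5$. We use one condition of general position.

**(∗)** *For every hyperplane $V_4\subset V_5$ and every $u\in V_5$, the form $q+P_u$ has rank at least 2 on $V_8\cap\Lambda^2V_4$.*

This is the standing condition (3.7) of Logachev [12]. We shall see that it holds exactly when $F$ is a smooth surface. The main result is his reconstruction theorem [12, Theorems 0.18 and 7.7], without his further conditions (3.6) and (7.1).

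**Theorem 0.1.** *Let $X$, $X'$ be threefolds as above, with $X$ satisfying (∗). Then every isomorphism $F(X)\to F(X')$ is induced by a projective isomorphism $X\to X'$.*

Section 1 describes the earlier proofs and lists the general results that we quote. In Section 2 we attach to $X$ a space $V_6$, a point $t\in\mathbb P(V_6)$ and a 10-dimensional subspace $A\subset\Lambda^3V_6$. These define a smooth surface $Y\subset \mathbb P(V_6)$ through $t$ and a rank 2 bundle $K\subset A\otimes\mathcal O_Y$. Sections 3 and 4 establish the following, for $X$ satisfying (∗).

**Theorem 0.2.** *There is a connected étale double covering $p:S\to Y$ such that:*

*(a) $F$ is the blow-up of $S$ at a point $s$ over $t$;*

*(b) $T_S\cong p^*K$ and $\omega_S\cong p^*\mathcal O(3)$;*

*(c) the resulting map $A^*\to H^0(S,\Omega_S)$ is an isomorphism.*

Section 5, which is not needed for Theorem 0.1, proves [12, Theorem 0.15].

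**Theorem 0.3.** *If $X$ satisfies (∗), the Abel–Jacobi map $\Phi:\operatorname{Alb}F\to J^3(X)$ is an isogeny.*

Section 6 proves Theorem 0.1 as follows. By Theorem 0.2, the projectivized tangent planes of $S$ sweep out a threefold $E\subset\mathbb P(A)$ that depends only on the abstract surface. It has degree 168, and it lies on a fourfold $Z$ of degree 42 which is cut out by cubics. So the cubics through $E$ cut out $Z$. Contracting $E$ in $Z$ gives a sextic in $\mathbb P(V_6)$, and from this we read off $A\subset\Lambda^3V_6$ and the equations of $X$.

We do not treat the results of [12] on nodal threefolds, which become unnecessary here, or the class of $\Phi(F)$, whose computation is sketched there.

## Section 1. Earlier proofs and standard tools: a brief survey

For a cubic threefold, Clemens and Griffiths [2] showed that the projectivized tangent planes of the Fano surface sweep out the cubic itself. In genus 6 they do not sweep out $X$, and Logachev's proof has three long steps.

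1. The tangent bundle theorem is obtained from normal sheaves on blow-ups of the universal conic.
2. The irregularity is computed by degeneration to a nodal threefold, using Prym varieties and the Clemens–Schmid sequence.
3. Enumerative arguments recover in turn a special conic, a twisted cubic, a birational map $G_4\dashrightarrow\mathbb P^4$ and a surface of degree 210 on $X$.

Debarre, Iliev and Manivel give a proof of the reconstruction theorem for general $X$ in [3, Theorem 9.1]. They take the tangent bundle theorem and its geometric interpretation from [12], and they also go through the map $G_4\dashrightarrow \mathbb P^4$. Below, the three steps are replaced by Proposition 4.1, by Proposition 2.5, and by Section 6.

The objects we use are known.

- The passage from $X$ to $A$ is due to Iliev and Manivel [9] and to Debarre and Kuznetsov [4]. Our $(V_6,A)$ is their $(V_6^\vee,A^\perp)$.
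- The sextic is an Eisenbud–Popescu–Walter sextic. Its local structure, and the fact that it determines $A$, go back to O'Grady [13], [14]; see also [4, Appendix B].
- The fourfold $Z$ and the class of $E$ appear in Kapustka [11, §4].
- Theorem 0.2(a) is in [12], and is proved for all smooth $X$ in [6]. Section 3 uses the same family of quadrics as these papers.
- Debarre and Kuznetsov computed the cohomology of $Y$ from a resolution and proved that $\operatorname{Alb}S\cong J^3(X)$ [4], [5].
- The normal bundle argument in Section 5 follows Welters [16].

We prove what we need of all this directly. To my knowledge, the new points are the formula in Proposition 4.1 and the recovery of $Z$ from the tangent planes of $S$.

Besides textbook facts on surfaces and Hilbert schemes, we quote the following.

**(1.1) Lefschetz theorems.** The group $\operatorname{Pic}X$ is generated by $\mathcal O(1)$. Since $\deg X=10$, the threefold $X$ contains no plane and no quadric surface. The Picard group of an arbitrary hypersurface in $\mathbb P^5$ is also generated by $\mathcal O(1)$ [8, XII, 3.7].

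**(1.2) Bott's theorem** [1]. Let $R=T_{\mathbb P^5}(-1)$ and let $\nu=(\nu_1,\dots,\nu_5)$ be a partition. The bundle $(S_\nu R)(-m)$ is acyclic if $m$ is one of the numbers $\nu_i+6-i$. Otherwise it has cohomology only in degree $\#\{i:\nu_i+6-i<m\}$. Also, the only cohomology of $\Omega^3_{\mathbb P^5}$ is $H^3=\mathbb C$, and the only endomorphisms of $\Omega^3_{\mathbb P^5}$ are scalars.

The last two items are used only in Section 5.

**(1.3) Monodromy.** The monodromy representation on the rational vanishing cohomology of the smooth hyperplane sections of a smooth projective variety is irreducible [15, Theorem 3.27].

**(1.4) The intermediate Jacobian.** We have $\dim J^3(X)=10$ [10, §12.2]. At a smooth curve $c\subset X$, the codifferential of the Abel–Jacobi map is the natural map $H^1(X,\Omega^2_X)\to H^1(c,\mathcal N_{c/X}^*\otimes\omega_c)$ [7], [16]. Since $\omega_X=\mathcal O(-1)$, this is the map $H^1(T_X(-1))\to H^1(\mathcal N_{c/X}(-1))$ induced by $T_X\to\mathcal N_{c/X}$.

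## Section 2. A fourfold of degree 42

Put $V_6=\mathbb Ct\oplus V_5^*$. We use the same letter for a nonzero vector and for the point it defines. For $w\in\Lambda^2V_5$, define $\hat w\in\Lambda^3V_5^*$ by $\hat w(x)=\operatorname{vol}(x\wedge w)$. Every element of $\Lambda^3V_6$ can be written uniquely as
$$(\xi,w):=t\wedge\xi+\hat w,\qquad \xi\in\Lambda^2V_5^*,\quad w\in\Lambda^2V_5 .$$
The wedge product on $\Lambda^3V_6$ is the symplectic form $\langle(\xi,w),(\xi',w')\rangle=\xi(w')-\xi'(w)$. Hence
$$A=\{(\xi,w):\ w\in V_8,\ \ \xi|_{V_8}=q(w,\cdot)\}$$
is Lagrangian. For $v\in\mathbb P(V_6)$, the space $L_v=v\wedge\Lambda^2V_6=\{a:v\wedge a=0\}$ is Lagrangian too. Put $K_v=A\cap L_v$. Then $K_t=V_8^\perp$ and $A/K_t=V_8$.

Let $\tau=(\mu,u)\in V_6^*=\mathbb C\oplus V_5$. For $a=(\xi,w)$ and $a'=(\xi',w')$ in $A$ we have
$$Q_\tau(w,w'):=\langle t\wedge(\tau\lrcorner\, a),a'\rangle=\mu\, q(w,w')+P_u(w,w').\tag{1}$$
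These are the equations of $X$. So the triple $(V_6,A,t)$ determines $X\subset\mathbb P(A/K_t)$, and it determines the map $\tau\mapsto Q_\tau$ up to a scalar.

Let $v=\lambda t+f$ with $f\ne0$. Choose $e\in V_5$ with $f(e)=1$, and put
$$V_4=\ker f,\qquad M_v=V_8\cap\Lambda^2V_4,\qquad q_v=(q-\lambda P_e)|_{M_v}.$$
On $\Lambda^2V_4$ we have $P_u=f(u)P_e$. Thus $q_v$ depends neither on $e$ nor on the scaling of $v$, and (∗) says that every $q_v$ has rank at least 2.

**Lemma 2.1.** *(a) $A$ contains no nonzero decomposable trivector.*

*(b) For $v\neq t$ we have $\dim M_v=4$, and $(\xi,w)\mapsto w$ is an isomorphism $K_v\to\ker q_v$.*

**Proof.** (a) Recall that the affine tangent space to $G$ at a 2-plane $U$ is $U\wedge V_5$. Let $a=(\xi,w)\in A$ be nonzero and decomposable.

If $w=0$, then $\xi\in V_8^\perp$ has rank 2, and the hyperplane $\xi=0$ is tangent to $G$ along the plane $G(2,\ker\xi)$. The two remaining equations of $X$ have a common zero on this plane, and $X$ is singular there.

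If $w\ne0$, write $a=\bigwedge_{i=1}^3(f_i+c_it)$. Then $w$ is the Plücker vector of $U=\bigcap\ker f_i$, and $\xi$, a combination of the $f_i\wedge f_j$, vanishes on $U\wedge V_5$. Since $\xi|_{V_8}=q(w,\cdot)$, the point $w$ is a singular point of $X$.

(b) By (a), the nonzero forms in $V_8^\perp$ have rank 4, so none of them vanishes on $\Lambda^2V_4$. Hence $V_8+\Lambda^2V_4=\Lambda^2V_5$ and $\dim M_v=4$.

The equation $v\wedge(\xi,w)=0$ says that $f\wedge\hat w=0$ and $f\wedge\xi=\lambda\hat w$. Equivalently,
$$w\in\Lambda^2V_4,\qquad \xi|_{\Lambda^2V_4}=\lambda P_e(w,\cdot).$$
So for an element of $K_v$ we have $w\in M_v$, and $\xi$ is prescribed both on $V_8$ and on $\Lambda^2V_4$. The two prescriptions agree on $M_v$ exactly when $w\in\ker q_v$. $\square$

The proof of (b) applies equally to points $v$ with values in a local $\mathbb C$-algebra. Note also that $G_4$ is smooth, since a form of rank 4 cannot vanish on $U\wedge V_5$.

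From now on we assume (∗), except in Lemma 3.1. Thus $\dim K_v\le2$ for all $v$. With $R_v=V_6/v$, the spaces $L_v$ form a bundle
$$L=(\Lambda^2R)(-1)\cong\Omega^3(3),\qquad \det L=\mathcal O(-6),\qquad (\Lambda^3V_6\otimes\mathcal O)/L=L^*.$$
We regard elements of $K_v$ as bivectors in $\Lambda^2R_v$. The nonzero ones have rank 4.

**Lemma 2.2.** *Two independent elements of $K_v$ do not lie in $\Lambda^2$ of the same hyperplane of $R_v$. The wedge product $S^2K_v\to\Lambda^4R_v\cong R_v^*$ is injective.*

**Proof.** Every pencil in $\Lambda^2\mathbb C^4$ contains a decomposable bivector, which gives the first claim. Since $\dim K_v\le 2$, every nonzero element of $S^2K_v$ is a product of two nonzero elements $\alpha,\beta$. If $\alpha\wedge\beta=0$, then $\beta$ lies in $\Lambda^2$ of the 4-dimensional support of $\alpha$. So $\beta$ is proportional to $\alpha$, contradicting $\alpha\wedge\alpha\ne0$. $\square$

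Let $\psi:A\otimes\mathcal O\to L^*$ be the natural map. Its kernel at $v$ is $K_v$. Let $Y\subset\mathbb P(V_6)$ be the scheme where $\operatorname{rank}\psi\le 8$. It contains $t$ and carries the rank 2 bundle $K=\ker(\psi|_Y)$.

Denote by $h$ and $H$ the hyperplane classes of $\mathbb P(A)$ and $\mathbb P(V_6)$. Viewing $\psi$ as a section of $L^*(h)$, let
$$Z=\{(a,v):v\wedge a=0\}\subset\mathbb P(A)\times\mathbb P(V_6)$$
be its zero scheme. Let $\pi:Z\to\mathbb P(V_6)$ be the projection, and put $E=\pi^{-1}(Y)=\mathbb P(K)$.

**Lemma 2.3.** *(a) $Y$ is a smooth surface, and $T_vY\subset R_v$ is the annihilator of $S^2K_v\subset R_v^*$.*

*(b) $Z$ is a smooth fourfold, and $E$ is a smooth divisor on it, linearly equivalent to $6H-2h$.*

*(c) The projection $Z\to\mathbb P(A)$ is an embedding.*

**Proof.** Fix $v_0$ and a Lagrangian subspace transversal to both $A$ and $L_{v_0}$. Near $v_0$, the space $L_v$ is the graph of a symmetric form on $A$, and this form represents $\psi$. Splitting off an invertible block leaves a symmetric matrix $b$ of size $\dim K_{v_0}$, with $b(v_0)=0$.

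Pairing $(v_0+\varepsilon r)\wedge\alpha$ with $v_0\wedge\beta$ shows that the derivative of $b$ in the direction $r$ is $(\alpha,\beta)\mapsto\pm\, r\wedge\alpha\wedge\beta$. By Lemma 2.2, the entries of $b$ are therefore part of a system of local coordinates.

If $b=(x)$, then $Z$ is locally the hypersurface $x=0$. If $b=\begin{pmatrix}x&y\\ y&z\end{pmatrix}$, then $Y=\{x=y=z=0\}$, which proves (a). In the chart $a=(1,\rho)$, the equations of $Z$ are
$$x=\rho^2z,\qquad y=-\rho z,$$
and $E=\{z=0\}$. The other chart is symmetric. So $Z$ and $E$ are smooth.

On $Z$ we have $\operatorname{adj}b=z\cdot a\otimes a$. Hence the adjugate of $\psi$, which is a section of $L\otimes A(6H)$, restricts to a section of the line subbundle $\mathcal O_Z(6H-2h)$ with divisor $E$. This proves (b).

The fibres of $Z\to\mathbb P(A)$ are linear subspaces of $\mathbb P(V_6)$, as schemes. A trivector divisible by two independent vectors is decomposable. So each nonempty fibre is a reduced point, which proves (c). $\square$

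**Lemma 2.4.** *$Z$ is irreducible and spans $\mathbb P(A)$. In $\mathbb P(A)$ we have $\deg Z=42$ and $\deg E=168$. There is a sextic hypersurface $D\subset \mathbb P(V_6)$ with $\pi_*\mathcal O_Z=\mathcal O_D$.*

**Proof.** Since $Z$ has codimension 10, the sheaf $\mathcal O_Z$ has a Koszul resolution with terms $\Lambda^iL\otimes\mathcal O(-ih)$, $0\le i\le10$. Twist it by $0$, $h$ and $2h$, and push forward to $\mathbb P(V_6)$. The sheaves $\mathcal O(-1),\dots,\mathcal O(-9)$ on $\mathbb P^9$ are acyclic. So in these three cases there are no higher direct images, and we get exact sequences
$$0\to\mathcal O(-6)\to\mathcal O\to\pi_*\mathcal O_Z\to0,\tag{2}$$
$$0\to L\to A^*\otimes\mathcal O\to\pi_*\mathcal O_Z(h)\to0,\tag{3}$$
$$0\to\Lambda^2L\to A^*\otimes L\to S^2A^*\otimes\mathcal O\to\pi_*\mathcal O_Z(2h)\to0.\tag{4}$$
Sequence (2) defines $D$ and shows that $Z$ is connected. Sequence (3) and $H^0(L)=0$ show that $Z$ lies in no hyperplane.

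From $0\to\mathcal O(-3)\to V_6\otimes\mathcal O(-2)\to\Lambda^2V_6\otimes\mathcal O(-1)\to L\to0$ we get
$$c(L^*)=\frac1{c(L)}=\frac{(1-2H)^6}{(1-H)^{15}(1-3H)}=1+6H+18H^2+34H^3+42H^4+42H^5 .$$
The class of $Z$ is $\sum c_i(L^*)h^{10-i}$, so on $Z$
$$h^4=42,\qquad h^3H=42,\qquad h^2H^2=34,\qquad hH^3=18 .$$
Therefore $\deg E=h^3(6H-2h)=168$. $\square$

**Proposition 2.5.** *$Y$ is connected, $h^1(\mathcal O_Y)=0$, and $h^1(\mathcal O_Y(3))=10$.*

**Proof.** We have $\Lambda^2L=(S_{2,1,1}R)(-2)$. By (1.2), the bundles $\mathcal O(-3)$ and $(\Lambda^2L)(-3)$ are acyclic, while $L(-3)=\Omega^3$. The bundles $\mathcal O(-6)$, $L(-6)$ and $(\Lambda^2L)(-6)$ have cohomology only in degree 5. So (4) gives
$$H^2(Z,2h-3H)\cong A^*,\qquad H^i(Z,2h-6H)=0\quad(i\le2).$$
By (2), $H^1(Z,mH)=H^2(Z,mH)=0$ for all $m$. Also $H^i(E,mH)=H^i(Y,\mathcal O(m))$. It remains to take $m=0$ and $m=3$ in
$$0\to\mathcal O_Z(2h+(m-6)H)\to\mathcal O_Z(mH)\to\mathcal O_E(mH)\to0.\qquad\square$$

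## Section 3. Fano surface as a double covering

A conic in $\mathbb P(V_8)$ is given by a 3-dimensional subspace $N$ and a nonzero quadratic form $\kappa$ on $N$, up to a scalar. It lies on $X$ if and only if
$$q|_N=\lambda\kappa,\qquad P_u|_N=f(u)\kappa\quad(u\in V_5)\tag{5}$$
for some $v=\lambda t+f$. In the notation (1), this reads $Q_\tau|_N=\tau(v)\kappa$. Since $X$ contains no plane, $v\neq0$. We obtain a morphism $\phi:F\to\mathbb P(V_6)$. Put $F^\circ=F\setminus\phi^{-1}(t)$.

**Lemma 3.1.** *For any smooth $X$, the scheme $F^\circ$ is the scheme of pairs $(v,N)$, where $v\ne t$ and $N\subset M_v$ is a hyperplane with $q_v|_N=0$. If $F$ is a smooth surface, then (∗) holds.*

**Proof.** We argue with points over a local $\mathbb C$-algebra. Suppose that (5) holds, with $f$ nonzero at the closed point. For $w\in\Lambda^2V_5$ and $g\in V_5^*$ we have $(g\lrcorner\, w)\wedge w\wedge w=0$, because $w\wedge w\wedge w=0$. Taking $u=g\lrcorner\, w$ in (5) gives the polynomial identity
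$$f(g\lrcorner\, w)\,\kappa(w,w)=0\quad\text{on }N.$$
The polynomial $\kappa$ has a unit coefficient, so it is not a zero divisor. Hence $f\lrcorner\, w=0$ on $N$, that is, $N\subset M_v$. Now (5) says that $\kappa=P_e|_N$ and $q_v|_N=0$.

Conversely, given $(v,N)$, the form $\kappa=P_e|_N$ satisfies (5). It is nonzero at the closed point because $X$ contains no plane.

If (∗) fails, some $q_v$ is a multiple of the square of a nonzero linear form $\ell$. It vanishes on every first order deformation of $N=\ker\ell$ in $M_v$. So $F$ has a tangent space of dimension at least 3. $\square$

Put $\sigma=\det K\otimes\mathcal O_Y(3)$.

**Proposition 3.2.** *There is an étale double covering $p:S\to Y$ whose restriction over $Y\setminus t$ is $\phi|_{F^\circ}$. The bundle $p^*\sigma$ is trivial.*

**Proof.** The condition $q_v|_N=0$ means that $q_v=\ell\ell'$ with $N=\ker\ell$. By (∗), the forms $\ell$ and $\ell'$ are independent at every point. So $\ker q_v$ is a subbundle of rank 2, and $\phi|_{F^\circ}$ factors through the scheme $Y$ by Lemma 2.1(b).

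Over $Y\setminus t$, the $q_v$ define a nondegenerate $\mathcal O$-valued form on the rank 2 bundle $M/K$. The scheme $F^\circ$ parametrizes its isotropic lines $N/K$, so it is an étale double covering. It extends over $t$, because removing a point does not change the fundamental group of a smooth surface.

On $F^\circ$, the bundle $M/K$ is the sum of two isotropic line bundles, which are dual to each other. Hence
$$\det K\cong\det M\cong\det\Lambda^2V_4\cong(\det V_4)^{3}\cong\mathcal O(-3).$$
Here we used that $\Lambda^2V_4/M=\Lambda^2V_5/V_8$ is a trivial bundle. Thus $p^*\sigma$ is trivial outside two points, and hence trivial. $\square$

**Proposition 3.3.** *$F$ is the blow-up of $S$ at one point $s\in p^{-1}(t)$.*

**Proof.** The conics in $\phi^{-1}(t)$ are the intersections $c=\Pi\cap X$, where $\Pi$ is a plane in $G_4$. Planes in $G$ are of two types. Note that $G_4$ contains no $\mathbb P^3$, by (1.1).

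*Type I: $\Pi=G(2,V_3)$.* The space $V_3$ must be maximal isotropic for every nonzero $\xi\in V_8^\perp$, so it contains their kernels $\xi\wedge\xi\in\Lambda^4V_5^*=V_5$. By Lemma 2.2 for $v=t$, these span a 3-dimensional space. So $G_4$ contains at most one such plane.

*Type II: $\Pi=\mathbb P(u\wedge V_4)$ with $u\in V_4$.* The forms $u\lrcorner\,\xi$, for $\xi\in V_8^\perp$, must vanish on $V_4$. They are not all zero, since $\mathbb P(u\wedge V_5)\not\subset G_4$. So $u$ spans the kernel of a unique $\xi\in\mathbb P(V_8^\perp)$, and each $\xi$ gives exactly one plane. The corresponding conics form an irreducible curve $\Gamma\subset F$.

We show that $F$ is smooth of dimension 2 at these conics. By adjunction, $\mathcal N=\mathcal N_{c/X}$ has trivial determinant. So $\chi(\mathcal N)=2$ and $H^1(\mathcal N)^*=H^0(\mathcal N(-1))$, and it is enough to prove that the last group vanishes. Since $\mathcal N=\mathcal N_{\Pi/G_4}|_c$, we have
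$$\mathcal N(-1)=\ker\big(\mathcal N_{\Pi/G}(-1)|_c\to\mathcal O_c^{\,2}\big).$$
As $c$ spans $\Pi$, the Euler sequence gives $H^0(\Omega_\Pi(1)|_c)=0$. In type I we have $\mathcal N_{\Pi/G}(-1)=\Omega_\Pi(1)^{\oplus2}$, which settles this case. In type II, the inclusion $\Pi\subset\mathbb P(u\wedge V_5)$ gives
$$0\to\mathcal O_\Pi\to\mathcal N_{\Pi/G}(-1)\to\Omega_\Pi(1)\oplus\mathcal O_\Pi(-1)\to0 .$$
All sections over $c$ come from the first term. This term injects into $\mathcal O^2$, because $\mathbb P(u\wedge V_5)\not\subset G_4$. So again $H^0(\mathcal N(-1))=0$.

Thus $F$ is a smooth surface, and $F^\circ$ is dense in it. Since $p$ is finite and $F$ is normal, $\phi$ lifts to a birational morphism $F\to S$. It contracts exactly one curve, namely $\Gamma$, so it is the blow-up of one point. $\square$

## Section 4. Tangent bundle theorem

**Proposition 4.1.** $T_Y\cong K\otimes\sigma$.

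**Proof.** Fix $v\in Y$. View a bivector $\alpha\in\Lambda^2R_v$ as a skew map $R_v^*\to R_v$, and write $\alpha\beta$ for $\alpha\wedge\beta\in\Lambda^4R_v\cong R_v^*$. The linear form $\alpha^2$ vanishes on the support of $\alpha$. This gives an identity and its polarization:
$$\alpha(\alpha^2)=0,\qquad \beta(\alpha^2)=-2\,\alpha(\alpha\beta).$$
Define
$$\theta:K_v\otimes\Lambda^2K_v\to R_v,\qquad \theta(\alpha\otimes[\beta,\gamma])=\beta(\alpha\gamma)-\gamma(\alpha\beta),$$
where $[\beta,\gamma]$ denotes the product in $\Lambda^2K_v$. For any basis $\alpha,\beta$ of $K_v$ we get
$$\theta(\alpha\otimes[\beta,\alpha])=\tfrac32\,\beta(\alpha^2).$$

This vector is nonzero. Otherwise $\alpha$ and $\beta$ would both lie in $\Lambda^2$ of the hyperplane $\alpha^2=0$, contrary to Lemma 2.2. So $\theta$ is injective.

By skew-symmetry, the vector $\beta(\alpha^2)$ is killed by $\alpha^2$. It is killed by $\beta^2$ because $\beta(\beta^2)=0$. It is killed by $\alpha\beta$ because it equals $-2\alpha(\alpha\beta)$. By Lemma 2.3(a), the image of $\theta$ is therefore $T_vY$.

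Globally, $K(1)\subset\Lambda^2R$ and $\Lambda^4R=R^*(1)$. So $\theta$ is a map of bundles $K\otimes\det K\otimes\mathcal O(3)\to R(1)|_Y=T_{\mathbb P(V_6)}|_Y$, and it is an isomorphism onto $T_Y$. $\square$

**Proof of Theorem 0.2.** Part (a) is Proposition 3.3, and (b) follows from Propositions 3.2 and 4.1.

The bundle $\sigma$ is nontrivial. Otherwise $\Omega_Y\cong K^*$ would be globally generated, whereas $h^0(\Omega_Y)=h^1(\mathcal O_Y)=0$. Write $p_*\mathcal O_S=\mathcal O\oplus\sigma'$, where $\sigma'^2$ is trivial. Since $p^*\sigma$ is trivial, we have $\sigma\oplus(\sigma\otimes\sigma')\cong\mathcal O\oplus\sigma'$. By the Krull–Schmidt theorem, $\sigma'\cong\sigma$. Hence $S$ is connected and $\omega_Y\cong\sigma(3)$. Serre duality and Proposition 2.5 give
$$h^0(\Omega_S)=h^1(\mathcal O_Y)+h^1(\sigma)=h^1(\mathcal O_Y(3))=10 .$$

A linear form in the kernel of $A^*\to H^0(S,p^*K^*)$ vanishes on $E$. Since $\deg E>\deg Z$, it vanishes on $Z$, so it is zero by Lemma 2.4. This proves (c). $\square$

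**Remark 4.2.** In particular $\Omega_S$ is globally generated, so condition (7.1) of [12] always holds. The projection in [12, Theorem 0.17] is $A\to A/K_t=V_8$. For $v\ne t$ it sends $\mathbb P(K_v)$ to the line where the planes of the two conics over $v$ meet.

The numerical invariants also follow. We have $\deg Y=hH^2(6H-2h)=40$, so $c_1(K)^2=360$. Since $c_1(K)^2-c_2(K)=\deg E=168$, we get $c_1(S)^2=720$ and $c_2(S)=384$.

## Section 5. The Abel–Jacobi isogeny

**Proof of Theorem 0.3.** Both tori have dimension 10. So we must show that the cylinder map $H^3(X,\mathbb Q)\to H^1(F,\mathbb Q)$ is injective.

Fix $V_8$, and let $q$ vary in the Zariski open set $B$ where $X$ is smooth and $\dim K_v\le2$ for all $v$. For every conic on such an $X$ we have $h^0(\mathcal N_{c/X})=2=\chi(\mathcal N_{c/X})$, so $H^1(\mathcal N_{c/X})=0$. Hence the Fano surfaces form a smooth projective family over $B$, and the kernel of the cylinder map is a local subsystem.

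By the Lefschetz theorem $H^3(G_4,\mathbb Q)=0$, so all of $H^3(X,\mathbb Q)$ is vanishing cohomology. By (1.3), it is enough to find one $q\in B$ with $\Phi\ne0$.

For general $q$, a fixed plane of type II meets $X$ in a smooth conic. Since $F^\circ$ is dense, it also contains a smooth conic $c$. Let $\phi(c)=v=\lambda t+f$, and let $\mathcal U$ be the tautological bundle on $G$. The section $f$ of $\mathcal U^*$ vanishes on $G_4$ along the quadric surface $\{P_e=0\}\subset\mathbb P(M_v)$, and $c$ is a plane section of this surface. As $\mathcal U^*(-1)=\mathcal U$, we get
$$0\to\mathcal O_c\to\mathcal N_{c/G_4}(-1)\to\mathcal U|_c\to0 .$$
A section of $\mathcal U|_c$ is a vector common to all the 2-planes parametrized by $c$. So $h^0(\mathcal U|_c)\le1$, and $h^0(\mathcal N_{c/G_4}(-1))\le2<h^0(\mathcal O_c(1))$.

Now consider the commutative diagram with exact rows
$$\begin{array}{ccccccccc}
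0&\to&T_X(-1)&\to&T_{G_4}(-1)|_X&\to&\mathcal O_X(1)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\mathcal N_{c/X}(-1)&\to&\mathcal N_{c/G_4}(-1)&\to&\mathcal O_c(1)&\to&0.
\end{array}$$
By the inequality above, the coboundary $H^0(\mathcal O_c(1))\to H^1(\mathcal N_{c/X}(-1))$ is nonzero. The map $H^0(\mathcal O_X(1))\to H^0(\mathcal O_c(1))$ is onto. Hence $H^1(T_X(-1))\to H^1(\mathcal N_{c/X}(-1))$ is nonzero, and $\Phi\ne0$ by (1.4). $\square$

## Section 6. Recovering $X$ from its Fano surface

We view $E\subset Z$ as subvarieties of $\mathbb P(A)$. Thus $Z$ is the set of trivectors in $\mathbb P(A)$ that are divisible by a vector. The following description of such trivectors is classical.

**Lemma 6.1.** *The trivectors in $\Lambda^3V_6$ that are divisible by a vector are the common zeros of a system of cubics.*

**Proof.** For $\tau\in V_6^*$ put $m_\tau=(\tau\lrcorner\, a)\wedge a\in\Lambda^5V_6\cong V_6^*$. The cubic equations are $m_\tau\lrcorner\, a=0$ for all $\tau$.

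If $a=v\wedge\eta$, then $m_\tau=\tau(v)\,v\wedge\eta\wedge\eta$. This is either zero or an equation of the hyperplane spanned by $v$ and the support of $\eta$. So the equations hold.

Conversely, suppose they hold. It is enough to find $m\ne0$ with $m\lrcorner\, a=0$, since every trivector in a 5-dimensional space is divisible by a vector. So we may assume that all $m_\tau$ vanish. Contracting $m_\tau=0$ with $\tau$ gives $(\tau\lrcorner\, a)\wedge(\tau\lrcorner\, a)=0$. Thus the $\tau\lrcorner\, a$ form a linear space of decomposable bivectors. Either they have a common factor $v$, or they lie in $\Lambda^2V_3$ for some $V_3$. In the first case $v$ divides $3a=\sum e_i\wedge(e_i^*\lrcorner\, a)$, where $(e_i)$ is a basis of $V_6$. In the second case $m\lrcorner\, a=0$ for every $m\in V_3^\perp$. $\square$

**Proposition 6.2.** *$Z$ is the set of common zeros of the cubics in $\mathbb P(A)$ that contain $E$.*

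**Proof.** A cubic that does not contain the irreducible fourfold $Z$ cuts on it a divisor of degree $3\cdot42=126$. This divisor cannot contain $E$, which has degree 168. So the cubics through $E$ are the cubics through $Z$, and these cut out $Z$ by Lemma 6.1. $\square$

**Proof of Theorem 0.1.** Let $j:F\to F'$ be an isomorphism, where primes denote objects attached to $X'$. Then $F'$ is a smooth surface, so $X'$ satisfies (∗) by Lemma 3.1.

*Step 1: the fourfold.* Since $\omega_S$ is ample, $\Gamma$ is the only $(-1)$-curve on $F$, and likewise for $F'$. So $j$ descends to an isomorphism $j:(S,s)\to(S',s')$. By Theorem 0.2 we have $A=H^0(\Omega_S)^*$, and the tangent plane at $x\in S$ is the subspace $K_{p(x)}\subset A$. Therefore $j$ induces a linear isomorphism $g:A\to A'$ with
$$g(K_{p(x)})=K'_{p'(j(x))}\qquad\text{for all }x\in S.\tag{6}$$
Hence $g(E)=E'$. By Proposition 6.2, $g(Z)=Z'$.

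*Step 2: the space $V_6$.* Since $6H\sim E+2h$, the isomorphism $g:Z\to Z'$ pulls $6H'$ back to $6H$. By Lemma 2.4,
$$D=\operatorname{Proj}\bigoplus_{n\ge0} H^0(Z,6nH).$$
So $g$ descends to an isomorphism $D\to D'$. By (1.1) it preserves $\mathcal O(1)$, and therefore comes from a linear isomorphism $V_6\to V_6'$.

Use this to identify $V_6'$ with $V_6$. Then $\pi'\circ g=\pi$, and (6) gives $p'\circ j=p$. In particular $t'=p'(s')=p(s)=t$ in $\mathbb P(V_6)$.

*Step 3: the Lagrangian.* By (3), the kernel of the evaluation map $A^*\otimes\mathcal O\to\pi_*\mathcal O_Z(h)$ is $L$, embedded by $l\mapsto\langle l,\cdot\rangle|_A$. The same holds for $A'$. The transpose of $g$ is compatible with the two evaluation maps, so it induces an automorphism of $L\cong\Omega^3(3)$. By (1.2), this is multiplication by a scalar $k\ne0$. Thus
$$\langle l,\,g(a)\rangle=k\,\langle l,a\rangle\qquad\text{for all }a\in A,\ v\in\mathbb P(V_6),\ l\in L_v .$$
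The spaces $L_v$ span $\Lambda^3V_6$. So $g(a)=ka$, and $A'=A$.

*Step 4: the threefold.* The triples $(V_6,A,t)$ and $(V_6',A',t')$ are now identified. By (1), this gives a projective isomorphism $X\to X'$. By (5), the isomorphism $j_1:F\to F'$ that it induces satisfies $\phi'\circ j_1=\phi$. The same equality holds for $j$, by Step 2. So $j_1^{-1}\circ j$ descends to a deck transformation of the connected étale covering $S\to Y$ that fixes $s$. It is therefore the identity, and $j=j_1$. $\square$
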